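\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{A Short Proof of the Bootstrap Donsker Theorem\\ for Two-phase Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Saegusa's bootstrap Donsker theorem for inverse probability weighted empirical processes under two-phase stratified sampling without replacement, including all of its calibrated versions. The proof conditions on the weights instead of the data. It uses only the Lindeberg theorem, Jensen's inequality and textbook properties of Donsker classes. It also shows that the original statements need two corrections. If the reciprocal of a limiting sampling fraction is not an integer, the original weights lead to a mixture of Gaussian processes, and the calibrated centered processes have an extra term in their limit. We find the exact limits under the original hypotheses. A small change to the weights and to the centering restores the Gaussian limits originally claimed, for all sampling fractions.
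\end{abstract}

\section{Introduction}

Two-phase sampling goes back to Neyman \cite{Neyman}. Inexpensive variables are recorded for a large sample and used to form strata, and the expensive ones are recorded for a subsample of each stratum, drawn without replacement. Breslow and Wellner \cite{BW} found the limit of the resulting inverse probability weighted (IPW) empirical process from the exchangeable bootstrap theorem of Pr{\ae}stgaard and Wellner \cite{PW}. Saegusa and Wellner \cite{SW} extended this to calibration \cite{DS}.

Saegusa \cite{S} introduced a bootstrap for this design. Each of its weights is an i.i.d.\ multiplier times a finite population bootstrap weight in the style of \cite{Gross,BF}. His main theorem, Theorem 4.2 of \cite{S}, asserts conditional weak convergence of five bootstrap IPW processes over any Donsker class with bounded means. Theorem 4.3 there is its centered version. The proof combines a new conditional multiplier central limit theorem, a bootstrap Donsker theorem for the second phase taken from \cite{S2}, bootstrap Glivenko--Cantelli and $Z$-theorems, and four analyses of calibration equations. One could shorten it by applying \cite{PW} within each stratum, but that moves the work into \cite{PW}, and calibration requires a joint limit that the statement of \cite{PW} does not provide. In this paper we prove the theorem without any of these results.

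Our contributions are the following three. The first is the proof. Writing a bootstrap weight as $AB$, we use the decomposition
\[
AB-1=(A-1)B+(B-1).
\]
Given the design and the phase II weights $B$, the process is then a sum of independent centered terms. The Lindeberg theorem, applied to two bootstrap replicates at once, yields the finite-dimensional limits conditionally on the data. One maximal inequality yields both equicontinuity and the uniform laws of large numbers that we need.

The second is a single treatment of calibration. Monotonicity of the calibration function gives the $\sqrt N$-rate directly, for all the calibration equations together.

The third is a correction. The two theorems of \cite{S} are not true in the generality in which they are printed, so they cannot be proved verbatim; Remarks \ref{rem:mix} and \ref{rem:cen} give counterexamples. Theorem \ref{thm:main} identifies the true limits under the hypotheses of \cite{S}, and thus yields the printed statements in every case in which they hold. In particular, Theorem 4.2 of \cite{S} holds as printed when the limiting sampling fractions are reciprocals of integers. It holds for all sampling fractions if one randomization is carried out across the subjects of a stratum instead of once for the whole stratum.

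Several ideas are borrowed. The use of two replicates is due to Hoeffding \cite{Hoeffding}; see \cite{BK} for its role in bootstrap theory. Applying the Lindeberg theorem given the weights is a known device; see \cite{CMN}. Integrating over level sets of the weights is the basis of the classical multiplier inequality \cite[Section 2.9]{VW} and of its refinement in \cite{HW1}. Han and Wellner \cite{HW2} brought such inequalities to survey sampling. Popov \cite{Popov} showed that their inequality fails for general designs, and repaired it with an argument that includes conditional centering and Jensen's inequality. Our Lemma \ref{lem:max} combines that step with the level set argument to allow unbounded weights. Finally, we recall that randomizing between two artificial populations was questioned in \cite{PB}, which we have not been able to consult. We claim no priority for the mixture phenomenon in the finite population setting.

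Section \ref{sec:2} sets out the design and the calibrations, and Section \ref{sec:3} the bootstrap. Section \ref{sec:4} states the results and compares them with \cite{S}. The proofs are in the Appendix.

\section{Sampling, Calibrations, and IPW Empirical Processes}\label{sec:2}

\subsection{Sampling}
Let $Y$ be the complete record of a subject, with law $P_0$. It contains the variables $X$ of interest and the vector $V$ of phase I variables. Functions of $X$ or $V$ are regarded as functions of $Y$. The stratum label $S\in\{1,\dots,J\}$ is a function of $V$. We put $\nu_j=P_0(S=j)>0$ and $P_j=P_0(\cdot\mid S=j)$, and write $\Var_j$ and $\Cov_j$ for variance and covariance under $P_j$.

Let $Y_1,\dots,Y_N$ be i.i.d.\ with law $P_0$. From the $N_j$ subjects in stratum $j$, a simple random sample of size $n_j$ is drawn without replacement, and $\xi_i$ indicates that subject $i$ is drawn. We call $(S_i,\xi_i)_{i\le N}$ the \emph{design}. As in \cite{S}, the sampling depends on the records only through their labels, so that given the design the $Y_i$ are independent with laws $P_{S_i}$. We assume that $n_j/N_j\ge\sigma>0$ and that $n_j/N_j\to p_j$ in probability. Let $\pi_0(V)$ equal $n_j/N_j$ on stratum $j$ (and $1$ on an empty stratum), and let $\pi_\infty(V)$ equal $p_j$ there.

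\subsection{IPW empirical measure}
Let $\PP_N$ be the empirical measure of $Y_1,\dots,Y_N$. The IPW empirical measure is
\[
\PP_N^\pi=\frac1N\sum_{i=1}^N d_i\delta_{Y_i},\qquad d_i=\frac{\xi_i}{\pi_0(V_i)} .
\]
It gives mass $N_j/N$ to stratum $j$, and so is a probability measure.

\subsection{Calibrations}
Calibration ($\#=c$) and centered calibration ($\#=cc$) share the following notation:
\[
\begin{array}{c|cccc}
\# & q_N & u_N & q & u\\ \hline
c & 1 & V & 1 & V\\
cc & 1/\pi_0(V)-1 & V-\PP_NV & 1/\pi_\infty(V)-1 & V-P_0V
\end{array}
\]
For a known function $G$, put $G_\#(V;\alpha)=G(q_Nu_N^T\alpha)$. Given a probability measure $\mu$ and a target vector $m$, the calibration equation is
\begin{equation}\label{eq:cal}
\mu\{G_c(V;\alpha)V\}=m\quad\text{or}\quad \mu\{G_{cc}(V;\alpha)(V-m)\}=0,
\end{equation}
respectively. Let $\hat\alpha^{\#}$ solve it for $(\mu,m)=(\PP_N^\pi,\PP_NV)$, and put $\PP_N^{\pi,\#}f=\PP_N^\pi\{G_\#(V;\hat\alpha^\#)f\}$.

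\begin{cond}\label{cond:cal}
(a) $V$ is bounded. (b) $G$ is bounded, nondecreasing and differentiable at $0$, with $G(0)=1$ and $\dot G(0)>0$. (c) $H=P_0(quu^T)$ is positive definite. (d) The calibration estimators, here and in Section \ref{sec:bcal}, solve their equations with probability tending to one.
\end{cond}

This is implied by the assumptions of \cite{S}. (Its Condition 2.1 misprints $G(0)=1$ as $G(0)=0$.) Define
\[
Q_\#f=\beta(f)^Tu,\qquad \beta(f)=H^{-1}P_0(qfu).
\]
For $Q\in\{0,Q_c,Q_{cc}\}$ let
\[
\GG^\pi_Qf=\GG f+\sum_{j=1}^J\sqrt{\nu_j\frac{1-p_j}{p_j}}\;\GG_j(f-Qf),
\]
where $\GG$ and the $\GG_j$ are independent Brownian bridges for $P_0$ and the $P_j$. These are the limits of $\sqrt N(\PP_N^\pi-P_0)$ and $\sqrt N(\PP_N^{\pi,\#}-P_0)$ found in \cite{BW,SW}. We do not use that result.

\section{The bootstrap}\label{sec:3}

\subsection{Bootstrap weights}
Subject $i$ receives the weight $A_iB_i$. The phase I weight is $A_i=A_i^{(S_i)}$, where the vectors $(A_i^{(1)},\dots,A_i^{(J)})$ are i.i.d., independent of everything else, positive, and satisfy
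\[
EA_1^{(j)}=1,\qquad \Var A_1^{(j)}=c_j^2=\frac{p_j}{2-p_j},\qquad \int_0^\infty\sqrt{\Pr(A_1^{(j)}>t)}\,dt<\infty .
\]
The phase II weight $B_i$ is zero if $\xi_i=0$. We write $\sum_{(j)}$ for a sum over the $n_j$ sampled subjects of stratum $j$.

\begin{cond}\label{cond:B}
Given the design, the vectors $(B_i:S_i=j,\ \xi_i=1)$, $j\le J$, are independent of each other and of the records. Each is exchangeable, takes values in a fixed set $\{0,1,\dots,\bar b\}$, and satisfies $\sum_{(j)}B_i=n_j$. The conditional law, given the design, of the dispersion
\[
\hat\tau_j=\frac1{n_j}\sum\nolimits_{(j)}(B_i-1)^2
\]
converges weakly, in probability, to the law of a random variable $\tau_j$.
\end{cond}

To \emph{resample $n$ subjects from $k$ copies} means to make $k$ copies of each, draw $n$ of the $nk$ copies without replacement, and let $B_i$ count the copies of subject $i$ that are drawn. Write $N_j=k_jn_j+r_j$ with $0\le r_j<n_j$, and put
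\[
s_j=\Big(1-\frac{r_j}{n_j}\Big)\Big(1-\frac{r_j}{N_j-1}\Big),
\]
with $s_j=1$ if $r_j=0$. We consider two schemes, each run independently across strata.

\begin{description}
\item[Mixture weights (those of \cite{S}).] With probability $s_j$, resample the $n_j$ subjects from $k_j$ copies. Otherwise resample them from $k_j+1$ copies.
\item[Block weights.] Split the $n_j$ subjects at random into a block of size $\lfloor s_jn_j\rfloor$ and its complement. Resample the first block from $k_j$ copies and, independently, the second from $k_j+1$ copies.
\end{description}
The schemes coincide when $n_j$ divides $N_j$.

\begin{lemma}\label{lem:weights}
Both schemes satisfy Condition \ref{cond:B}. For the block weights, $\tau_j=1-p_j$. For the mixture weights, $\tau_j=1-1/\kappa_j$, where $\kappa_j$ takes values in $\{\lfloor1/p_j\rfloor,\lfloor1/p_j\rfloor+1\}$ and $E(1/\kappa_j)=p_j$. In that case $E\tau_j=1-p_j$, and $\tau_j$ is constant if and only if $1/p_j$ is an integer.
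\end{lemma}

\subsection{Calibrations}\label{sec:bcal}
The bootstrap IPW measure and its phase II version are
\[
\hat\PP_N^\pi=\frac1N\sum_{i=1}^Nd_iA_iB_i\delta_{Y_i},\qquad
\hat\PP_N^{\pi,(2)}=\frac1N\sum_{i=1}^Nd_iB_i\delta_{Y_i}.
\]
The second is a probability measure. Let $\hat\alpha^{b\#}$ and $\hat\alpha^{bs\#}$ be functions of the data and of $B$ that solve \eqref{eq:cal} with $\mu=\hat\PP_N^{\pi,(2)}$, for the targets $m=\PP_NV$ and $m=\PP_N^\pi V$ respectively. For $*\in\{b,bs\}$ put $\hat\PP_N^{\pi,*\#}f=\hat\PP_N^\pi\{G_\#(V;\hat\alpha^{*\#})f\}$.

\subsection{Bootstrap IPW empirical processes}
The five uncentered processes of \cite{S} are
\[
\tilde\GG_N^\pi=\sqrt N(\hat\PP_N^\pi-\PP_N^\pi),\qquad
\sqrt N(\hat\PP_N^{\pi,b\#}-\PP_N^{\pi,\#}),\qquad
\sqrt N(\hat\PP_N^{\pi,bs\#}-\PP_N^{\pi}),
\]
with $\#\in\{c,cc\}$. Let $\tilde\GG_N$ be any one of them. Set $(Q,\PP_N^\circ)=(0,\PP_N^\pi)$ for the first, and $(Q,\PP_N^\circ)=(Q_\#,\PP_N^{\pi,\#})$ for the others. We consider two centerings:
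\[
\hat\GG_Nf=\tilde\GG_Nf-(\PP_N^\circ f)\,\tilde\GG_N1,\qquad
\check\GG_Nf=\tilde\GG_Nf-(\PP_N^\pi f)\,\tilde\GG_N^\pi1 .
\]
The first is the one in \cite{S}. They agree when there is no calibration.

\section{Main Results}\label{sec:4}

\subsection{Probability spaces and conditional convergence}
We work on a product of three probability spaces. The first carries $Y_1,Y_2,\dots$ as coordinate projections, the second carries the randomization for sampling, and the third that for the bootstrap. Integration over the third is denoted by $E_W$. Stars denote outer expectations and measurable covers, and $o_P$ and $O_P$ refer to outer probability on the whole product.

Let $BL_1$ be the set of $1$-Lipschitz functions from $\ell^\infty(T)$ to $[0,1]$. We say that $Z_N$ \emph{converges conditionally} to a tight Borel element $Z$ of $\ell^\infty(T)$, and write $Z_N\rightsquigarrow_WZ$, if
\[
\sup_{h\in BL_1}|E_Wh(Z_N)-Eh(Z)|\to0\quad\text{in outer probability}
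\]
and $Eh(Z_N)^*-Eh(Z_N)_*\to0$ for each $h\in BL_1$. This is the convergence ``in $P^*$-probability'' of \cite{S}, together with asymptotic measurability. For fixed data our processes are continuous in $A$, and $B$ is discrete, so $E_Wh(Z_N)$ is well defined. Conditional convergence is unaffected by a perturbation $\Delta_N$ with $\|\Delta_N\|_T=o_P(1)$. Indeed, $h(Z_N)$ then changes by at most $\|\Delta_N\|_T^*\wedge1$, whose mean tends to zero.

\subsection{Bootstrap Donsker theorem}
Let $\mathbb M_j$ be a $P_j$-Brownian motion, that is, a centered Gaussian process with covariance $P_j(fg)$. Take all the $\mathbb M_j$, $\GG_j$ and $\tau_j$ independent, and define
\[
\LL(f,g)=\sum_{j=1}^J\sqrt{\frac{\nu_j}{p_j}}\Big\{c_j\sqrt{1+\tau_j}\;\mathbb M_jf+\sqrt{\tau_j}\;\GG_jg\Big\}.
\]
Given $\tau=(\tau_1,\dots,\tau_J)$, this variable is centered normal with variance
\begin{equation}\label{eq:v}
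v_\tau(f,g)=\sum_{j=1}^J\frac{\nu_j}{p_j}\big\{c_j^2(1+\tau_j)P_jf^2+\tau_j\Var_jg\big\}.
\end{equation}
Write $\bar f=f-P_0f$.

\begin{thm}\label{thm:main}
Let $\cF$ be $P_0$-Donsker with $\|P_0\|_\cF<\infty$. Assume Condition \ref{cond:B} and, for the calibrated processes, Condition \ref{cond:cal}. Then, as processes in $\ell^\infty(\cF)$,
\[
\tilde\GG_Nf\rightsquigarrow_W\LL(f,f-Qf),\qquad
\hat\GG_Nf\rightsquigarrow_W\LL(\bar f,\bar f-Q\bar f),\qquad
\check\GG_Nf\rightsquigarrow_W\LL(\bar f,f-Qf).
\]
\end{thm}

\begin{cor}\label{cor:main}
Suppose in addition that $\tau_j=1-p_j$ for all $j$. This holds for the block weights with arbitrary $p_j$, and for the mixture weights when every $1/p_j$ is an integer. Then
\begin{equation}\label{eq:gauss}
\tilde\GG_Nf\rightsquigarrow_W\tilde\GG f+\sum_{j=1}^J\sqrt{\nu_j\frac{1-p_j}{p_j}}\;\GG_j(f-Qf),
\end{equation}
where $\tilde\GG$ is a $P_0$-Brownian motion independent of the $\GG_j$. Moreover,
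\[
\hat\GG_Nf\rightsquigarrow_W\GG_Q^\pi\bar f,\qquad \check\GG_Nf\rightsquigarrow_W\GG_Q^\pi f .
\]
\end{cor}

For the mixture weights and arbitrary $p_j$, Theorem 4.2 of \cite{S} asserts \eqref{eq:gauss}, and Theorem 4.3 asserts that $\hat\GG_N\rightsquigarrow_W\GG^\pi_Q$. The next two remarks show that the differences from Corollary \ref{cor:main} cannot be removed.

\begin{remark}[The mixture weights]\label{rem:mix}
The variance \eqref{eq:v} is affine in $\tau$ and $E\tau_j=1-p_j$, so the limit of $\tilde\GG_N$ always has the covariance stated in \cite{S}. However, the fourth cumulant of $\LL(f,g)$ is $3\Var\,v_\tau(f,g)$. This is positive whenever $P_jf^2>0$ for some stratum with $1/p_j$ not an integer. Hence \eqref{eq:gauss} holds for every class $\cF$ if and only if all the $1/p_j$ are integers.

For example, let $J=1$, $p_1=2/3$, $P_0f=0$ and $P_0f^2=1$. The limit of $\tilde\GG_N^\pi f$ is
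\[
\tfrac13N(0,\tfrac34)+\tfrac23N(0,\tfrac{15}8),\quad\text{and not}\quad N(0,\tfrac32).
\]
The cause can be seen without any limit theorem. With probability $s_1\to1/3$ the sample is resampled from one copy of itself, and then every $B_i$ of a sampled subject equals $1$. On that event $\sqrt N(\hat\PP_N^{\pi,(2)}-\PP_N^\pi)$ vanishes identically, whereas Lemma 4.3 of \cite{S} assigns it a nondegenerate Gaussian limit.
\end{remark}

\begin{remark}[Centering]\label{rem:cen}
We have $\GG_Q^\pi\bar f=\GG_Q^\pi f-(P_0f)\,\GG_Q^\pi1$. The last term vanishes if $Q=0$, if $P_0f=0$, or if $Q1$ is constant on each stratum with $p_j<1$. In these cases Corollary \ref{cor:main} gives the limit printed in Theorem 4.3 of \cite{S}. In general it does not. Let $J=1$, $p_1=1/2$, $\#=c$, and let $V$ be Bernoulli$(1/2)$. Then $Q_c1=V$, so $\GG^\pi_Q1$ has variance $1/4$. But $\hat\GG_N1=(1-\PP_N^{\pi,c}1)\tilde\GG_N1$ tends to zero. The centering $\check\GG_N$ has no such defect.
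\end{remark}

The proof of Theorem \ref{thm:main} is organized around the process
\begin{equation}\label{eq:L}
L_N(f,g)=\frac1{\sqrt N}\sum_{i=1}^Nd_i\big\{(A_i-1)B_i\,f(Y_i)+(B_i-1)\,g(Y_i)\big\},
\end{equation}
which is linear in $(f,g)$ and satisfies $L_N(f,f)=\tilde\GG_N^\pi f$. We prove a maximal inequality, use it to show that $L_N\rightsquigarrow_W\LL$, and then show that calibration only replaces the second argument $f$ by $f-Qf$.

\section{Appendix}

\subsection{Additional Notations}
Call a class $\cH$ \emph{admissible} if it is $P_0$-Donsker and $\|P_0\|_\cH<\infty$. Put
\[
\cH_\delta=\{f-g:f,g\in\cH,\ P_0(f-g)^2\le\delta^2\},\qquad
a_n(\cH)=E^*\|\sqrt n(\PP_n-P_0)\|_\cH .
\]
From empirical process theory we use only the following facts, none of which involves weights or sampling designs.

\begin{itemize}
\item[(F1)] An admissible class is totally bounded in $L_2(P_0)$ and has an integrable envelope. It satisfies $\sup_na_n(\cH)<\infty$ and $\lim_{\delta\downarrow0}\limsup_na_n(\cH_\delta)=0$. See \cite{VW}, Problem 2.1.1, Lemmas 2.3.9 and 2.3.11, and Corollary 2.3.13.
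\item[(F2)] Admissibility is preserved by finite unions, pairwise sums, and multiplication by a bounded measurable function \cite[Section 2.10.2]{VW}. Linear combinations, with bounded coefficients, of finitely many functions in $L_2(P_0)$ form an admissible class.
\item[(F3)] If bounded processes on a totally bounded semimetric space are asymptotically equicontinuous in probability and their marginals converge, then the limit has a tight Borel version with uniformly continuous paths \cite[Theorems 1.5.4 and 1.5.7]{VW}.
\end{itemize}

Let $w_i$ stand for any one of $d_i$, $d_iB_i$ and $d_iA_iB_i$, and put
\[
R_N^w=\frac1{\sqrt N}\sum_{i=1}^Nw_i(\delta_{Y_i}-P_{S_i}),\qquad
\zeta_j=\frac1{\sqrt N}\sum\nolimits_{(j)}d_i(A_i-1)B_i .
\]
With $K=\bar b/\sigma$ and $\bar A_i=\max(1,A_i^{(1)},\dots,A_i^{(J)})$, we have $0\le w_i\le K\bar A_i$ and $E\zeta_j^2\le K^2$. The $\bar A_i$ are i.i.d., are independent of the records, and satisfy $\int_0^\infty\sqrt{\Pr(\bar A_1>t)}\,dt<\infty$.

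\subsection{Proofs}

\subsubsection{A maximal inequality}

\begin{lemma}\label{lem:max}
If $\cH$ is admissible, then
\[
\sup_NE^*\|R_N^w\|_\cH<\infty,\qquad \lim_{\delta\downarrow0}\limsup_{N}E^*\|R_N^w\|_{\cH_\delta}=0 .
\]
\end{lemma}

\begin{proof}
Let $\cK$ be $\cH$ or $\cH_\delta$, and write $\|\cdot\|=\|\cdot\|_\cK$. By (F1), $a_n(\cK)\le M:=2\sup_na_n(\cH)<\infty$. Let $\mathbf S=(S_1,\dots,S_N)$, and for $I\subset\{1,\dots,N\}$ put
\[
T_I=\sum_{i\in I}(\delta_{Y_i}-P_0),\qquad T_I^\circ=\sum_{i\in I}(\delta_{Y_i}-P_{S_i}).
\]
If $I\subset I'$, then
\[
T_I^\circ=E[T_{I'}\mid\mathbf S,(Y_i)_{i\in I}]-E[T_{I'}\mid\mathbf S].
\]
Here the conditional expectations are computed by integrating the remaining $Y_i$ against $P_{S_i}$, so the identity holds at all functions simultaneously. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
E\big[\|T_I^\circ\|^*\bigm|\mathbf S\big]\le2E\big[\|T_{I'}\|^*\bigm|\mathbf S\big].
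\end{equation}
The covers are taken for each fixed set, and are therefore also measurable when evaluated at a random set.

Let $I(t)=\{i\le N:w_i>Kt\}$ and $I'(t)=\{i\le N:\bar A_i>t\}$. Then
\[
I(t)\subset I'(t),\qquad \sqrt NR_N^w=K\int_0^\infty T^\circ_{I(t)}\,dt .
\]
Given $\mathbf S$, these sets are independent of the records. We may thus apply \eqref{eq:jensen} with $I=I(t)$, and with $I'$ equal to either $\{1,\dots,N\}$ or $I'(t)$. The first choice bounds $E\|T^\circ_{I(t)}\|^*$ by $2\sqrt Na_N(\cK)$. Since $I'(t)$ is also unconditionally independent of the records, the second bounds it by
\[
2ME\sqrt{|I'(t)|}\le2M\sqrt{N\Pr(\bar A_1>t)} .
\]
Therefore
\[
E^*\|R_N^w\|_\cK\le2K\int_0^\infty\min\Big\{a_N(\cK),\,M\sqrt{\Pr(\bar A_1>t)}\Big\}\,dt .
\]
Both claims follow from (F1) and dominated convergence.
\end{proof}

The lemma contains the uniform laws of large numbers. Let $\lambda=N^{-1}\sum_iw_i\delta_{Y_i}$, which is one of $\PP_N^\pi$, $\hat\PP_N^{\pi,(2)}$ and $\hat\PP_N^\pi$. Then
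\[
\lambda=N^{-1/2}R_N^w+\sum_j\lambda(S=j)P_j .
\]
The mass $\lambda(S=j)$ is $N_j/N$ or $N_j/N+N^{-1/2}\zeta_j$, and so equals $\nu_j+O_P(N^{-1/2})$. If $\cH$ is admissible with integrable envelope $F$, then $\|P_j\|_\cH\le P_0F/\nu_j$ and $E\lambda F\le K(E\bar A_1)P_0F$. Hence
\begin{equation}\label{eq:lln}
\|\lambda-P_0\|_\cH=O_P(N^{-1/2}),\qquad \lambda F=O_P(1).
\end{equation}

\subsubsection{The linear process}

\begin{prop}\label{prop:L}
If $\cH$ is admissible and Condition \ref{cond:B} holds, then $\LL$ has a tight version and $L_N\rightsquigarrow_W\LL$ in $\ell^\infty(\cH\times\cH)$.
\end{prop}

\begin{proof}
\emph{Step 1: two replicates.} Let $L_N'$ be computed from the same data and a second, conditionally independent set of weights $(A',B')$. Fix $f,g,f',g'\in L_2(P_0)$. Since $\sum_{(j)}(B_i-1)=0$, we may center $g$ and $g'$ within strata. Thus
\[
\Sigma_N:=L_N(f,g)+L_N'(f',g')=\frac1{\sqrt N}\sum_{i=1}^Nd_i(\eta_i+\eta_i'),
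\]
where $\eta_i=(A_i-1)B_if(Y_i)+(B_i-1)\{g(Y_i)-P_{S_i}g\}$ and $\eta_i'$ is its primed analogue.

Condition on the design, $B$ and $B'$, and call this information $\mathcal C$. The summands are then independent and centered. For a constant $C$, they are dominated by
\[
C(\bar A_i+\bar A_i')(1+|f|+|g|+|f'|+|g'|)(Y_i),
\]
which is square integrable and has one of $J$ fixed conditional laws. So the Lindeberg condition holds uniformly over the values of $\mathcal C$, and $v_N=\Var(\Sigma_N\mid\mathcal C)$ is bounded. By the Lindeberg theorem, applied along subsequences on which $v_N$ converges,
\begin{equation}\label{eq:lind}
E[e^{\mathrm i\Sigma_N}\mid\mathcal C]-e^{-v_N/2}\to0\quad\text{uniformly over the values of }\mathcal C .
\end{equation}

We have $n_j^{-1}\sum_{(j)}B_i^2=1+\hat\tau_j$ and $N_j^2/(Nn_j)\to\nu_j/p_j$. Every cross term containing $A_i-1$ or $A_i'-1$ has mean zero. In the notation \eqref{eq:v}, it follows that
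\[
v_N=v_{\hat\tau}(f,g)+v_{\hat\tau'}(f',g')+2\sum_{j}\frac{\nu_j}{p_j}\,\hat\rho_j\,\Cov_j(g,g')+o_P(1),
\]
where $\hat\rho_j=n_j^{-1}\sum_{(j)}(B_i-1)(B_i'-1)$. Given the design, the $B_i$ in stratum $j$ are exchangeable with sum $n_j$. They therefore have mean $1$, a common variance $\omega\le\bar b^2$, and covariances $-\omega/(n_j-1)$. Consequently
\[
E[\hat\rho_j^2\mid\text{design}]=\frac1{n_j^2}\Big\{n_j\omega^2+n_j(n_j-1)\frac{\omega^2}{(n_j-1)^2}\Big\}=\frac{\omega^2}{n_j-1}\to0 .
\]
By Condition \ref{cond:B}, $(\hat\tau,\hat\tau')$ converges in law to two independent copies of $\tau$. Taking expectations in \eqref{eq:lind} now gives
\[
Ee^{\mathrm i\Sigma_N}\to Ee^{-v_\tau(f,g)/2}\;Ee^{-v_\tau(f',g')/2}
=Ee^{\mathrm i\LL(f,g)}\;Ee^{\mathrm i\LL(f',g')} .
\]
By linearity, the marginals of $(L_N,L_N')$ converge to those of two independent copies of $\LL$.

\emph{Step 2: conditioning on the data.} Let $Z_N$ and $Z$ be the restrictions of $L_N$ and $\LL$ to a finite set of indices. If $\phi$ is bounded and continuous with $E\phi(Z)=0$, then Step 1 gives
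\[
E\big[\{E_W\phi(Z_N)\}^2\big]=E\,\phi(Z_N)\phi(Z_N')\to0 .
\]
Apply this to the centered members of a countable convergence-determining family. Every subsequence then has a further subsequence along which, almost surely, the conditional law of $Z_N$ converges weakly to the law of $Z$. The bounded Lipschitz distance metrizes weak convergence on Euclidean space \cite[Theorem 11.3.3]{Dudley}. So this distance between the two laws tends to zero in probability, and hence in mean.

\emph{Step 3: from finite sets to $\cH\times\cH$.} Centering within strata in \eqref{eq:L} gives
\[
L_N(f,g)=(R_N^{dAB}-R_N^{dB})f+(R_N^{dB}-R_N^{d})g+\sum_j\zeta_jP_jf .
\]
Since $|P_jf|\le\delta/\sqrt{\nu_j}$ on $\cH_\delta$, Lemma \ref{lem:max} shows that
\begin{equation}\label{eq:equi}
\lim_{\delta\downarrow0}\limsup_NE^*\|L_N\|_{\cH_\delta\times\cH_\delta}=0 .
\end{equation}
By (F1), (F3) and Step 1, $\LL$ has a tight version whose paths are uniformly continuous for the $L_2(P_0)$ distance. Let $\Pi$ send each coordinate of $(f,g)$ to a nearest point of a finite $\delta$-net of $\cH$. Then
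\begin{align*}
\sup_{h\in BL_1}|E_Wh(L_N)-Eh(\LL)|
\le{}&E_W\|L_N\|^*_{\cH_\delta\times\cH_\delta}
+\sup_{h\in BL_1}|E_Wh(L_N\circ\Pi)-Eh(\LL\circ\Pi)|\\
&+E\big(\|\LL\circ\Pi-\LL\|\wedge1\big).
\end{align*}
Take outer expectations, and let $N\to\infty$ and then $\delta\downarrow0$. The three terms vanish by \eqref{eq:equi}, Step 2 and path continuity, respectively. Finally, $h(L_N\circ\Pi)$ is measurable, so
\[
Eh(L_N)^*-Eh(L_N)_*\le2E^*\|L_N\|_{\cH_\delta\times\cH_\delta}.
\]
Asymptotic measurability thus also follows from \eqref{eq:equi}.
\end{proof}

\subsubsection{Calibration}

\begin{lemma}\label{lem:cal}
Assume Conditions \ref{cond:cal} and \ref{cond:B}, and let $\cF$ be admissible. Let $\hat\alpha$ solve \eqref{eq:cal} with probability tending to one, where $\mu\in\{\PP_N^\pi,\hat\PP_N^{\pi,(2)}\}$ and $m\in\{\PP_NV,\PP_N^\pi V\}$. Then, for $\lambda\in\{\PP_N^\pi,\hat\PP_N^\pi\}$ and uniformly in $f\in\cF$,
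\begin{equation}\label{eq:lin}
\lambda\{G_\#(V;\hat\alpha)f\}=\lambda f+\beta(f)^T(m-\mu V)+o_P(N^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma=G_\#(V;\hat\alpha)-1$. Because $\mu1=1$, equation \eqref{eq:cal} can be written as
\begin{equation}\label{eq:cal2}
\mu(\gamma u_N)=m-\mu V+\epsilon_N\,\mu\gamma,
\end{equation}
where $\epsilon_N=0$ for $\#=c$ and $\epsilon_N=m-\PP_NV$ for $\#=cc$. By \eqref{eq:lln} and the boundedness of $G$, the right side is $O_P(N^{-1/2})$. Also $q_N\to q$ and $u_N\to u$ in probability, uniformly in $V$. Hence $\mu(q_Nu_Nu_N^T)\to H$ in probability, again by \eqref{eq:lln}.

We have $q_N\ge0$ and $|q_Nu_N|\le C$ for a constant $C$. Since $G$ is nondecreasing and $\dot G(0)>0$, there is $a>0$ such that $|G(t)-1|\ge a|t|$ for $|t|\le C$. Write $\hat\alpha=re$ with $r\ge0$ and $|e|=1$. By monotonicity, $\gamma\,u_N^Te\ge0$ and
\[
|\gamma|\ge\big|G\big((r\wedge1)\,q_Nu_N^Te\big)-1\big|\ge a(r\wedge1)\,q_N|u_N^Te| .
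\]
Therefore
\[
a(r\wedge1)\,e^T\mu(q_Nu_Nu_N^T)e\le e^T\mu(\gamma u_N)=O_P(N^{-1/2}).
\]
As $H$ is positive definite, $\hat\alpha=O_P(N^{-1/2})$.

Differentiability at $0$ now gives $\gamma=\dot G(0)\,qu^T\hat\alpha+o_P(N^{-1/2})$ uniformly in $V$. Substituting this in \eqref{eq:cal2} gives $\dot G(0)H\hat\alpha=m-\mu V+o_P(N^{-1/2})$. Hence
\[
\gamma=qu^TH^{-1}(m-\mu V)+o_P(N^{-1/2})\quad\text{uniformly in }V.
\]
Multiply by $f$ and integrate against $\lambda$. The remainder stays $o_P(N^{-1/2})$ because $\lambda F=O_P(1)$ for an integrable envelope $F$. By (F2) and \eqref{eq:lln}, $\lambda(qfu)\to P_0(qfu)$ in outer probability, uniformly in $f$. This proves \eqref{eq:lin}.
\end{proof}

\subsubsection{Bootstrap Donsker theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F2) we may assume that $1\in\cF$. We first show that, uniformly in $f\in\cF$,
\begin{equation}\label{eq:key}
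\tilde\GG_Nf=L_N(f,f-Qf)+o_P(1).
\end{equation}
Without calibration this holds with no remainder. For $*=bs$, apply \eqref{eq:lin} to $\hat\PP_N^{\pi,bs\#}$. For $*=b$, apply it to both $\hat\PP_N^{\pi,b\#}$ and $\PP_N^{\pi,\#}$ and subtract; the common target $\PP_NV$ cancels. In either case,
\[
\tilde\GG_Nf=\tilde\GG_N^\pi f-\sqrt N\,\beta(f)^T(\hat\PP_N^{\pi,(2)}-\PP_N^\pi)V+o_P(1).
\]
The two measures have the same total mass, so $V$ can be replaced by $u$. The subtracted term is then $L_N(0,Qf)$, which proves \eqref{eq:key}.

In particular, $\tilde\GG_N1$ and $\tilde\GG_N^\pi1=L_N(1,0)$ are $O_P(1)$ by Proposition \ref{prop:L}. By \eqref{eq:lln} and \eqref{eq:lin}, both $\PP_N^\pi$ and $\PP_N^\circ$ converge to $P_0$ uniformly on $\cF$. Linearity and \eqref{eq:key} then give, uniformly in $f$,
\[
\hat\GG_Nf=L_N(\bar f,\bar f-Q\bar f)+o_P(1),\qquad
\check\GG_Nf=L_N(\bar f,f-Qf)+o_P(1).
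\]
The coefficients $P_0f$ and $\beta(f)$ are bounded on $\cF$. By (F2), all the arguments of $L_N$ above therefore lie in one admissible class $\cH$. Composition with a fixed map $\cF\to\cH\times\cH$ is $1$-Lipschitz for the supremum norms, so it preserves conditional convergence. The three claims follow from Proposition \ref{prop:L}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\tau_j=1-p_j$, then $c_j^2(1+\tau_j)=p_j$, and
\[
\LL(f,g)=\sum_j\sqrt{\nu_j}\,\mathbb M_jf+\sum_j\sqrt{\nu_j\frac{1-p_j}{p_j}}\;\GG_jg .
\]
The first sum has covariance $\sum_j\nu_jP_j(ff')=P_0(ff')$, so it is a $P_0$-Brownian motion. Evaluated at $\bar f$, it is a $P_0$-Brownian bridge.
\end{proof}

\subsubsection{Phase II weights}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
In both schemes the weights in a stratum are exchangeable, sum to $n_j$, and are at most $k_j+1\le1/\sigma+1$. Only the dispersion needs attention.

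Resample $n$ subjects from $k$ copies, and let $(x)_l$ denote the falling factorial. The weights sum to $n$, so their dispersion is $n^{-1}\sum_i(B_i)_2$. Counting ordered tuples of drawn copies gives, as $n\to\infty$,
\[
E(B_1)_2=\frac{(k)_2(n)_2}{(nk)_2}\to1-\frac1k,\qquad
E(B_1)_2(B_2)_2=\frac{(k)_2^2\,(n)_4}{(nk)_4}\to\Big(1-\frac1k\Big)^2 .
\]
Since the weights are bounded, the dispersion tends to $1-1/k$ in $L_2$. Only finitely many values of $k$ occur, so this is uniform in $k$.

For real $x\ge1$ and $k=\lfloor x\rfloor$, let $\Lambda_x$ put mass $k(k+1-x)/x$ at $k$ and the remaining mass at $k+1$. It is the unique law on $\{k,k+1\}$ under which the reciprocal has mean $1/x$. It depends continuously on $x$, including at the integers, and it is degenerate exactly when $x$ is an integer. For $x=N_j/n_j$ we have $1-r_j/n_j=k_j+1-x$ and $1-r_j/(N_j-1)=k_j/x+o(1)$. Thus $s_j=\Lambda_x\{k_j\}+o(1)$.

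For the mixture weights, the conditional law of the number of copies therefore converges to $\Lambda_{1/p_j}$, which gives the stated law of $\tau_j$. For the block weights, $\hat\tau_j$ is the average of the two block dispersions, weighted by block size. A block of bounded size contributes only $O(1/n_j)$. Hence
\[
\hat\tau_j=s_j\Big(1-\frac1{k_j}\Big)+(1-s_j)\Big(1-\frac1{k_j+1}\Big)+o_P(1)=1-p_j+o_P(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} Bickel, P.~J. and Freedman, D.~A. (1984). Asymptotic normality and the bootstrap in stratified sampling. \emph{Ann. Statist.} \textbf{12} 470--482.
\bibitem{BW} Breslow, N.~E. and Wellner, J.~A. (2007). Weighted likelihood for semiparametric models and two-phase stratified samples, with application to Cox regression. \emph{Scand. J. Statist.} \textbf{34} 86--102.
\bibitem{BK} B\"ucher, A. and Kojadinovic, I. (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. \emph{J. Theoret. Probab.} \textbf{32} 1145--1165.
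\bibitem{CMN} Cs\"org\H{o}, M., Martsynyuk, Y. and Nasari, M. (2012). Another look at bootstrapping the Student $t$-statistic. arXiv:1209.4089.
\bibitem{DS} Deville, J.-C. and S\"arndal, C.-E. (1992). Calibration estimators in survey sampling. \emph{J. Amer. Statist. Assoc.} \textbf{87} 376--382.
\bibitem{Dudley} Dudley, R.~M. (2002). \emph{Real Analysis and Probability}. Cambridge Univ. Press.
\bibitem{Gross} Gross, S. (1980). Median estimation in sample surveys. \emph{Proc. Section on Survey Research Methods, Amer. Statist. Assoc.} 181--184.
\bibitem{HW1} Han, Q. and Wellner, J.~A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.} \textbf{47} 2286--2319.
\bibitem{HW2} Han, Q. and Wellner, J.~A. (2021). Complex sampling designs: uniform limit theorems and applications. \emph{Ann. Statist.} \textbf{49} 459--485.
\bibitem{Hoeffding} Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.} \textbf{23} 169--192.
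\bibitem{Neyman} Neyman, J. (1938). Contribution to the theory of sampling human populations. \emph{J. Amer. Statist. Assoc.} \textbf{33} 101--116.
\bibitem{Popov} Popov, I. (2026). Comment on ``Complex sampling designs: uniform limit theorems and applications''. arXiv:2612.07735.
\bibitem{PW} Pr{\ae}stgaard, J. and Wellner, J.~A. (1993). Exchangeably weighted bootstraps of the general empirical process. \emph{Ann. Probab.} \textbf{21} 2053--2086.
\bibitem{PB} Presnell, B. and Booth, J.~G. (1994). Resampling methods for sample surveys. Technical report, Dept. of Statistics, Univ. of Florida.
\bibitem{S} Saegusa, T. (2014). Bootstrapping two-phase sampling. arXiv:1406.5580.
\bibitem{S2} Saegusa, T. (2015). Variance estimation under two-phase sampling. \emph{Scand. J. Statist.} \textbf{42} 1078--1091.
\bibitem{SW} Saegusa, T. and Wellner, J.~A. (2013). Weighted likelihood estimation under two-phase sampling. \emph{Ann. Statist.} \textbf{41} 269--295.
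\bibitem{VW} van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\end{thebibliography}

\end{document}
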